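\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Harnack inequality with arbitrary absorption]{Harnack inequality for parabolic equations with an arbitrary absorption term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an intrinsic Harnack inequality for uniformly parabolic equations in non-divergence form with an absorption term $H(u,|Du|)$. The function $H$ is only assumed to be continuous, non-negative and nondecreasing. Its growth in both variables is unrestricted, and the constant in the inequality does not depend on it. We deduce a Harnack inequality on global scale with prescribed waiting time, which for the reaction diffusion equation $u_t=F(D^2u)-f(u)$ reads $\int_m^M \frac{ds}{f(s)+s}\le C$. We also obtain sharp conditions for the strong minimum principle.
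\end{abstract}

\maketitle

\section{Introduction and the statement of the main results}

We study non-negative solutions of
\begin{equation}\label{maineq}
F(D^2u,Du,u,x,t)-u_t=0 .
\end{equation}
The operator is uniformly elliptic, that is, for some $0<\lambda\le\Lambda$,
\[
\lambda \operatorname{Tr}Y\le F(X+Y,\xi,s,x,t)-F(X,\xi,s,x,t)\le \Lambda\operatorname{Tr}Y
\]
for all symmetric $n\times n$ matrices $X$ and $Y\ge0$. No modulus of continuity in $(x,t)$ enters our estimates. The lower order part of $F$ is an absorption: for some $\theta\in(0,1]$,
\begin{equation}\label{absorption}
\theta H(\theta s,\theta|\xi|)\le -F(0,\xi,s,x,t)\le H(s,|\xi|).
\end{equation}
Our only assumption on $H$ is the following.
\begin{enumerate}
\item[(H)] $H:[0,\infty)\times[0,\infty)\to[0,\infty)$ is continuous and nondecreasing in each variable.
\end{enumerate}
The main examples are reaction diffusion equations, where $H(s,p)=f(s)$, and viscous Hamilton--Jacobi equations, where $H(s,p)=\phi(p)$. We also allow $s^ap^q$ with any $a,q\geq0$, exponential growth, and functions which alternate between long flat stretches and steep jumps.

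For $H=0$ the Harnack inequality is the theorem of Krylov and Safonov \cite{KS}; see \cite{W,IS} for viscosity solutions. A nonlinear lower order term destroys the scaling, and then the inequality has to change its form. For elliptic equations with a drift bounded in absolute value by $\phi(|Du|)$, Julin \cite{J1} proved
\begin{equation}\label{julin}
\int_{\inf_{B_1}u}^{\sup_{B_1}u}\frac{ds}{\phi(s)}\le C .
\end{equation}
Here $\phi(s)=s\eta(s)$ must be close to linear. More precisely, $\phi$ is increasing and locally Lipschitz in $(0,\infty)$, the function $\eta\ge1$ is nonincreasing on $(0,1)$ and nondecreasing on $[1,\infty)$, and
\begin{equation}\label{slow}
\eta(s_1s_2)\le\Lambda_0\eta(s_1)\eta(s_2),\qquad \lim_{s\to\infty}\frac{s\eta'(s)}{\eta(s)}\log\eta(s)=0 .
\end{equation}
Under the same assumptions, Arya \cite{A} and Arya and Julin \cite{AJ} proved intrinsic Harnack inequalities in the parabolic case. The paper \cite{AJ} is our starting point. It contains a parabolic version of \eqref{julin} in which the waiting times depend on the solution. It also shows that for $n\ge3$ and suitable $\lambda,\Lambda$, the estimate \eqref{julin} fails for $\phi(s)=s+s^{1+\eps}$. Finally, it points out that no such results seem to be known for $u_t=F(D^2u)+f(u)$.

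The Harnack inequalities without growth conditions that we know of are elliptic, in divergence form, and have no nonlinear gradient term. Julin \cite{J2} treated $\operatorname{div}(A(x)Du)=f(u)$ for every nondecreasing $f\ge0$ by integrating the equation over level sets. This was extended to unbounded coefficients by Sirakov and Sobral \cite{SS}, and to Carnot groups by Guti\'errez and Mohammed \cite{GM}. In non-divergence form there are results for absorption of Keller--Osserman type \cite{MPV} and for gradient terms of power growth \cite{KST,G}.

We show that for absorption no growth condition is needed in either variable, even for parabolic equations in non-divergence form. As far as we know, this is new already when the second order operator is the Laplacian.

\subsection{Statement of the main results}

By \eqref{absorption}, a solution of \eqref{maineq} satisfies
\begin{equation}\label{eq1}
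P^-(D^2u)-u_t\le H(u,|Du|)
\end{equation}
and
\begin{equation}\label{eq2}
P^+(D^2u)-u_t\ge \theta H(\theta u,\theta|Du|),
\end{equation}
where $P^\pm$ are the Pucci operators. From now on a \emph{solution} is a non-negative continuous function which satisfies \eqref{eq1} and \eqref{eq2} in the viscosity sense. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$ and $\theta$. In particular, \emph{universal constants do not depend on $H$}.

We write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and
\[
A^-_r(x_0,t_0)=\overline B_r(x_0)\times[t_0-2r^2,t_0-r^2],\qquad
A^+_r(x_0,t_0)=\overline B_r(x_0)\times[t_0+r^2,t_0+2r^2].
\]
The main result is the following intrinsic Harnack inequality.

\begin{thrm}\label{thm1}
There is a universal constant $K\ge10$ with the following property. Let $H$ satisfy \textup{(H)}, and let $r,s>0$ be such that
\begin{equation}\label{intrinsic}
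K r^2H(s,s/r)\le s .
\end{equation}
\begin{enumerate}
\item[(i)] If $u$ is a solution in $Q_{10r}(x_0,t_0)$ and $u(x_0,t_0)\le s/K$, then $u<s$ in $A_r^-(x_0,t_0)$.
\item[(ii)] If $u$ is a solution in $Q_{11r}(x_0,t_0+2r^2)$ and $u(x_0,t_0)=s$, then
\[
u(x_0,t_0)\le K\inf_{A_r^+(x_0,t_0)}u .
\]
\end{enumerate}
\end{thrm}

The hypothesis involves a single value of $H$, and no upper bound on $u$ is assumed. The counterexample in \cite{AJ} satisfies \eqref{eq1} with $H(s,p)=p^{1+\eps}$, so \eqref{eq2} cannot be dropped. Theorem \ref{thm1} shows that fast growth of the nonlinearity is not by itself an obstruction.

To pass to global scale, we define for $\kappa>0$ the \emph{intrinsic radius}
\begin{equation}\label{def:rho}
\rho_\kappa(s)=\sup\{r\in(0,\kappa]:\ r^2H(s,s/r)\le s\},\qquad \rho=\rho_1,
\end{equation}
with $\sup\emptyset=0$. In the next theorem the two points are prescribed.

\begin{thrm}\label{thm2}
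There is a universal constant $C$ such that the following holds for every $H$ satisfying \textup{(H)}.
\begin{enumerate}
\item[(i)] Let $T=t_2-t_1>0$, and let $\kappa>0$ satisfy $\kappa^2\le T$ and $\kappa|x_2-x_1|\le T$. Suppose that the domain of the solution $u$ contains $Q_\kappa(z)$ for every $z$ on the segment joining $(x_1,t_1)$ and $(x_2,t_2)$. Then
\begin{equation}\label{global}
\int_{u(x_2,t_2)}^{u(x_1,t_1)}\rho_\kappa(s)^2\,\frac{ds}{s}\le C\,T .
\end{equation}
\item[(ii)] Suppose that $u$ is a time-independent solution whose domain contains $B_\kappa(x)$ for every $x$ on the segment joining $x_1$ and $x_2$. Then
\begin{equation}\label{globalell}
\int_{u(x_2)}^{u(x_1)}\rho_\kappa(s)\,\frac{ds}{s}\le C\,(|x_2-x_1|+\kappa).
\end{equation}
\end{enumerate}
\end{thrm}

For $H=0$ we have $\rho_\kappa=\kappa$, and \eqref{global} is the classical parabolic Harnack inequality with its Gaussian dependence on the two points. For the two model cases the estimates are explicit.

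\begin{cor}\label{cor1}
Let $f,\phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Let $u$ be a solution in $Q_3$, and set $m=\inf_{Q_1}u$ and $M=\sup_{Q_1(0,-3)}u$. Then, for a universal constant $C$,
\[
\int_m^M\frac{ds}{f(s)+s}\le C\quad\text{if }H=f(s),\qquad
\int_m^M\frac{s\,ds}{(\phi(s)+s)^2}\le C\quad\text{if }H=\phi(p).
\]
If $u$ is independent of time, then
\[
\int_m^M\frac{ds}{\sqrt{sf(s)}+s}\le C\quad\text{if }H=f(s),\qquad
\int_m^M\frac{ds}{\phi(s)+s}\le C\quad\text{if }H=\phi(p).
\]
\end{cor}

The first estimate settles the reaction diffusion problem mentioned in \cite{AJ} for all monotone absorption terms. The third is the non-divergence form counterpart of \cite{J2}. The fourth is \eqref{julin} for gradient absorption, without the assumptions \eqref{slow} and with a constant independent of $\phi$. Superlinear source terms are not covered.

Next we turn to the strong minimum principle. We say that it \emph{holds} if every solution in a cylinder $B\times(T_1,T_2]$, with $B$ a ball, which vanishes at a point $(x_0,t_0)$ vanishes in $B\times(T_1,t_0]$. The counterexamples below have $\lambda=\frac12$ and $\Lambda=\theta=1$.

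\begin{thrm}\label{thm3}
Let $H$ satisfy \textup{(H)} and $H(0,0)=0$.
\begin{enumerate}
\item[(i)] The strong minimum principle holds if $\int_0^1\rho(s)^2\frac{ds}{s}=\infty$. This condition is also necessary in each of the following cases:
\begin{itemize}
\item $H=f(s)$, when it is equivalent to $\int_0^1\frac{ds}{f(s)+s}=\infty$;
\item $H=\phi(p)$ with $\phi(p)/p\ge1$ nonincreasing on $(0,1]$, when it is equivalent to $\int_0^1\frac{s\,ds}{\phi(s)^2}=\infty$.
\end{itemize}
\item[(ii)] For every such $H$, the strong minimum principle holds for time-independent solutions if and only if $\int_0^1\rho(s)\frac{ds}{s}=\infty$.
\end{enumerate}
\end{thrm}

Part (ii) contains both the condition of V\'azquez \cite{V} and the Osgood condition $\int_0^1 ds/\phi(s)=\infty$. We do not claim that the condition in (i) is necessary for every $H$.

Part (i) shows that the Osgood condition is not the right one for parabolic equations. The function $\phi(s)=s(1+|\log s|)^a$ with $\frac12<a\le1$ satisfies the Osgood condition and all the assumptions of \cite{AJ}. Yet the proof of Theorem \ref{thm3} gives a positive solution which becomes identically zero in finite time. Hence the waiting times in the parabolic version of \eqref{julin} in \cite{AJ} cannot be chosen independently of the solution. The correct estimate for that class of equations, with fixed waiting time, is the following.

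\begin{cor}\label{cor2}
Let $\phi$ be as in \eqref{julin} and \eqref{slow}. Let $u\in C(Q_{3\sqrt n})$ be non-negative and satisfy
\[
P^-(D^2u)-u_t\le\phi(|Du|),\qquad P^+(D^2u)-u_t\ge-\phi(|Du|)
\]
in the viscosity sense. Then, with $m$ and $M$ as in Corollary \ref{cor1},
\[
\int_m^M\frac{s\,ds}{\phi(s)^2}\le C(n,\lambda,\Lambda,\phi).
\]
\end{cor}

Let us describe the proof of Theorem \ref{thm1}. The usual argument starts from a power decay of $|\{u>s\}|$. It uses the equation at large values and large gradients, where we know nothing about $H$. Instead, we measure the height of $u$ by a bounded gauge $G$ built from the solution itself, namely from the radii of the largest balls in its superlevel sets. We then maximize a localized version of
\[
G(u(x,t))-Lu(y,t)-|x-y|
\]
and set $\ell=uG'(u)$ at the maximum point. The point $y$ is an almost minimum of $u$. Near it the measure estimate therefore sees only small values and small gradients, \emph{at every scale}. This forces $|x-y|$ to be at least of order $\ell$. Then \eqref{eq2} at $x$ shows that the absorption is weak at the scale $\ell$. By the construction of $G$, it follows that $u$ is small on a substantial set near $x$, which is impossible.

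Playing the growth of subsolutions against the decay of level sets goes back to \cite{J2}. Doubling of variables is a classical tool for H\"older estimates \cite{IL}, and a multi-point maximum principle is used in \cite{AHS} to prove Harnack inequalities for model equations. Unlike the method of \cite{IL}, ours never compares the Hessians at the two points. This is why rough coefficients are allowed.

Section \ref{s:n} collects three estimates for supersolutions, and Section \ref{s:proof} contains the proofs.

\section{Notations and Preliminaries}\label{s:n}

We write $B_r$, $Q_r$ and $A_r^\pm$ when the center is the origin, and $|E|$ for the Lebesgue measure of $E$. The derivatives $D$ and $D^2$ act on the space variable. For a symmetric matrix $X$ with eigenvalues $e_i$,
\[
P^-(X)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,\qquad P^+(X)=-P^-(-X).
\]
Recall that $P^-$ is superadditive and monotone.

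\begin{dfn}
A $C^2$ function $\varphi$ touches $u$ from below at $(x_0,t_0)$ if $\varphi(x_0,t_0)=u(x_0,t_0)$ and $\varphi\le u$ in some $Q_r(x_0,t_0)$. Touching from above is defined in the same way. A continuous function $u$ satisfies \eqref{eq1}, respectively \eqref{eq2}, in the viscosity sense if every $\varphi$ which touches $u$ from below, respectively from above, satisfies that inequality at the contact point.
\end{dfn}

Requiring the contact also for $t>t_0$ leads to the same notion, as one sees by perturbing $\varphi$ with $\eps/(t_0-t)$. If $u$ is a solution and $r,s>0$, then $u(x_0+rx,t_0+r^2t)/s$ is a solution with the same $\lambda,\Lambda,\theta$ and with the absorption
\begin{equation}\label{scaling}
\tilde H(\sigma,p)=\frac{r^2}{s}H\Big(s\sigma,\frac{sp}{r}\Big).
\end{equation}

For $h\ge0$, we denote by $\cS(h)$ the class of continuous functions $v$ such that $P^-(D^2\varphi)-\varphi_t\le h$ at every point where $\varphi$ touches $v$ from below and where $\varphi\le1$ and $|D\varphi|\le1$. By \eqref{eq1} and (H), for every solution $u$, all $r,s>0$ and $a>-s$,
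\begin{equation}\label{class}
\frac{u(x_0+rx,t_0+r^2t)-a}{s}\in\cS(h)\qquad\text{with } h=\frac{r^2}{s}H\Big(a+s,\frac sr\Big).
\end{equation}
We will use the following comparison principle. Let $v\in\cS(h)$ be non-negative and continuous in a closed cylinder. Let $\varphi\le1$ be continuous, with $\varphi\le v$ on the parabolic boundary. If in the set $\{\varphi>0\}$ the function $\varphi$ is $C^2$ and satisfies
\begin{equation}\label{comparison}
|D\varphi|\le1,\qquad P^-(D^2\varphi)-\varphi_t>h,
\end{equation}
then $\varphi\le v$. Indeed, otherwise $\varphi-\max(\varphi-v)$ touches $v$ from below at a point where $\varphi>0$.

The first lemma is the growth lemma of Krylov and Safonov, a consequence of the weak Harnack inequality \cite{KS,W,IS}.

\begin{lemma}\label{lem:KS}
For every $\mu>0$ there is $\omega(\mu)>0$, depending also on $n,\lambda,\Lambda$, such that the following holds. If $w\ge0$ satisfies $P^-(D^2w)-w_t\le0$ in $Q_4$ in the viscosity sense and $|\{w\ge1\}\cap Q_2|\ge\mu$, then $w(0,0)\ge\omega(\mu)$.
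\end{lemma}

The second lemma uses the standard parabolic barrier.

\begin{lemma}\label{lem:barrier}
For every $\tau\in(0,1]$ there is $c(\tau)\in(0,1)$, depending also on $n,\lambda,\Lambda$, such that the following holds for all $T\in[\frac12,3]$. If $v\in\cS(c(\tau))$ is non-negative in $\overline B_7\times[0,T]$ and $v(\cdot,0)\ge\tau$ in $B_\tau$, then $v(\cdot,T)\ge c(\tau)$ in $\overline B_2$.
\end{lemma}

\begin{proof}
Let $\sigma=\tau^2+16t\le49$, $z=|x|^2/\sigma$ and $\varphi=a\sigma^{-q}(1-z)_+^2$. Where $z<1$,
\[
D^2\varphi=a\sigma^{-q-1}\Big(\frac{8\,x\otimes x}{\sigma}-4(1-z)I\Big),\qquad
\varphi_t=16a\sigma^{-q-1}\big(2z(1-z)-q(1-z)^2\big).
\]
Hence, if $q=q(n,\lambda,\Lambda)$ is large,
\[
P^-(D^2\varphi)-\varphi_t\ge a\sigma^{-q-1}\big(8\lambda z-(4n\Lambda+32)(1-z)+16q(1-z)^2\big)\ge4\lambda a\,49^{-q-1}.
\]
Choose $a>0$ so small that $\varphi\le\tau$ and $|D\varphi|\le1$. If $c(\tau)<4\lambda a\,49^{-q-1}$, then \eqref{comparison} gives $\varphi\le v$. In $\overline B_2\times\{T\}$ we have $z\le\frac12$, so $\varphi\ge a\,49^{-q}/4$ there.
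\end{proof}

The third lemma is the measure estimate of Savin \cite{Sa} and Y.~Wang \cite{Wy}. We include a proof, because it is essential that the equation is used only at small values and small gradients.

\begin{lemma}\label{lem:measure}
There is a universal $c_0\in(0,1)$ such that if $v\in\cS(1)$ is non-negative in $\overline Q_1$ and $v(0,0)\le c_0$, then $|\{v<1\}\cap Q_1|\ge c_0|Q_1|$.
\end{lemma}

\begin{proof}
Let $C_0=1+n\Lambda$, $\tau=\frac1{16(C_0+2)}$ and $U=B_{\sqrt\tau}\times(-\tau,0)$, and assume that $v(0,0)\le\tau$. For small $\eps>0$ define
\[
w(y,\sigma)=\min_{(x,t)\in\overline Q_1}\Big(v(x,t)+\frac14|x-y|^2+\frac{(t-\sigma)^2}{\eps}\Big).
\]
Then $w$ is non-negative and semiconcave, $w-\frac14|y|^2$ is concave in $y$, and $w(y,0)\le2\tau$ for $y\in B_{\sqrt\tau}$. In particular, $w$ is twice differentiable almost everywhere.

Let $(y,\sigma)\in U$ be a point of twice differentiability with $w(y,\sigma)<\frac18$, and let $(x,t)$ be a minimizer. Then
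\[
x=y-2Dw(y,\sigma),\qquad |x-y|^2<\tfrac12,\qquad |t-\sigma|<\sqrt\eps,\qquad v(x,t)<\tfrac18 .
\]
For small $\eps$ it follows that $(x,t)\in Q_1$ and, by uniform continuity, that $v(x,\sigma)<1$. Fix a unit vector $e$ and $\alpha\ge0$. For small $\xi$ and small $h\le0$,
\[
v(x+\xi,t+h)\ge w\big(y+\alpha(e\cdot\xi)e,\sigma+h\big)-\frac14\big|x-y+\xi-\alpha(e\cdot\xi)e\big|^2-\frac{(t-\sigma)^2}{\eps},
\]
with equality at $(\xi,h)=(0,0)$. At this point the right-hand side has gradient $\frac12(y-x)$, time derivative $w_\sigma$, and Hessian
\[
-\tfrac12I+(\alpha-k\alpha^2)\,e\otimes e,\qquad\text{where } k=\tfrac12-\partial_{ee}w(y,\sigma)\ge0 .
\]
Since $v\in\cS(1)$, we get $\lambda(\alpha-k\alpha^2)< C_0+w_\sigma$ whenever $k\alpha\le1$. Taking first $\alpha=0$ and then the optimal $\alpha$, we obtain
\begin{equation}\label{hess}
C_0+w_\sigma>0,\qquad I-2D^2w\ge\frac{\lambda}{2(C_0+w_\sigma)}\,I .
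\end{equation}

For almost every $y\in B_{\sqrt\tau}$, the first inequality implies $w(y,\cdot)\le(C_0+2)\tau<\frac18$ on $(-\tau,0)$. Moreover $\int_{-\tau}^0(C_0+w_\sigma)\,d\sigma\le(C_0+2)\tau$. Hence there is a set $E\subset U$ of points as above, with $|E|\ge\frac12|U|$, on which $C_0+w_\sigma\le2(C_0+2)$.

For fixed $\sigma$, the map $y\mapsto y-2Dw(y,\sigma)$ is the gradient of a convex function. It sends the slice $E_\sigma$ into $\{x\in B_1:v(x,\sigma)<1\}$. The absolutely continuous part of the Monge--Amp\`ere measure of this convex function has density $\det(I-2D^2w)$. So \eqref{hess} gives $|\{x\in B_1:v(x,\sigma)<1\}|\ge c|E_\sigma|$ with $c>0$ universal. We conclude by integrating in $\sigma$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Part (ii) follows from part (i). Indeed, if $z\in A_r^+(x_0,t_0)$, then $(x_0,t_0)\in A_r^-(z)$, and so $u(z)\le s/K$ is impossible. By \eqref{scaling}, it remains to find a universal $\eps>0$ such that for every solution $u$ in $Q_{10}$,
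\begin{equation}\label{goal}
H(1,1)\le\eps\ \text{ and }\ u(0,0)\le\eps\qquad\Longrightarrow\qquad u<1\ \text{ in }A_1^- .
\end{equation}

We use large parameters $L,N$ and small parameters $\beta,\gamma,\delta,\eps$. They are universal and are chosen in the order $L,\beta,\gamma,N,\delta,\eps$. The constants $C,C_1,C_2,\dots$ do not depend on them. Let $c_1=c(1)$ be from Lemma \ref{lem:barrier}. From the start we require
\begin{equation}\label{param}
L\ge2,\qquad N>6(L+1),\qquad N\delta\le\frac1{48},\qquad \eps<\min\Big\{c(\delta),\frac1L\Big\}.
\end{equation}

\medskip
\noindent\textbf{Step 1: Balls in the superlevel sets.}
For $s\ge\delta$, let $R(s)$ be the supremum of the radii $r\in(0,\frac12]$ for which there are $y\in\overline B_2$ and $t\in[-3,-1+r^2]$ with
\[
u(\cdot,t)\ge s\quad\text{in }B_r(y).
\]
We set $R(s)=0$ if there is no such radius. The function $R$ is nonincreasing. No such ball has radius $r\ge\delta$, for then Lemma \ref{lem:barrier} with $\tau=\delta$ would give $u(0,0)\ge c(\delta)>\eps$. Thus $R\le\delta$, and
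\begin{equation}\label{dense}
\inf_{B_\delta(y)}u(\cdot,t)<\delta\qquad\text{for all }(y,t)\in\overline B_2\times[-3,-1].
\end{equation}

The balls expand when the absorption is weak. More precisely, if $c_1s\ge\delta$, then
\begin{equation}\label{expand}
0<r<R(s)\ \text{ and }\ r^2H(s,s/r)\le c_1s\qquad\Longrightarrow\qquad R(c_1s)\ge R(s)+r .
\end{equation}
To see this, let $B_{r'}(y)$ and $t$ be as in the definition of $R(s)$, with $r'>r$. For each $y'\in\overline B_{r'-r}(y)$ we have $u(\cdot,t)\ge s$ in $B_r(y')$. By \eqref{class} and Lemma \ref{lem:barrier} with $\tau=T=1$, we get $u(\cdot,t+r^2)\ge c_1s$ in $B_{2r}(y')$. Hence the same bound holds in $B_{r'+r}(y)$. Since $t+r^2\le-1+(r'+r)^2$ and $r'+r\le2\delta$, we have $R(c_1s)\ge r'+r$. Letting $r'\to R(s)$ proves \eqref{expand}.

\medskip
\noindent\textbf{Step 2: The gauge.}
Let $s_k=2^k\delta$ and $\Delta_k=R(s_k)-R(s_{k+1})\ge0$, so that $\sum_{k\ge0}\Delta_k\le\delta$. Define
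\[
G(s)=N\Big(\frac{\delta s}{s+1}+\sum_{k=0}^\infty\frac{\Delta_k\,s}{s+s_k}\Big),\qquad s\ge0 .
\]
The function $G$ is smooth, $G'>0$, and term by term we see that
\begin{equation}\label{G1}
sG'(s)\le G(s)\le2N\delta,\qquad 0\le-G''(s)\le\frac{2G'(s)}{s},\qquad G(1)-G(\tfrac12)\ge\frac{N\delta}{6}.
\end{equation}
Fix $S>0$ and write $\ell=SG'(S)$. Since $s^2G'(s)$ is nondecreasing,
\begin{equation}\label{G2}
G(s)-G(S)\ge\ell\Big(1-\frac Ss\Big)\qquad\text{for all }s>0 .
\end{equation}
Let $\kappa\in(0,1]$ satisfy $\kappa S\ge\delta$. Then $R(\kappa S)-R(S)$ is at most the sum of the $\Delta_k$ with $\kappa S/2<s_k\le S$. For these indices $Ss_k/(S+s_k)^2\ge\kappa/8$. Therefore
\begin{equation}\label{G3}
R(\kappa S)-R(S)\le\frac{8\ell}{N\kappa}.
\end{equation}

\medskip
\noindent\textbf{Step 3: The distance to the small values.}
For $(x,t)\in\overline B_2\times[-3,-1]$ define
\[
d(x,t)=\min_{y\in\overline B_4}\big(Lu(y,t)+|x-y|\big).
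\]
This function is continuous and $1$-Lipschitz in $x$. By \eqref{dense}, $0\le d\le(L+1)\delta$. For $r\in(0,1]$ let
\[
\zeta_r(\xi)=\sqrt{2|\xi|^2+2r^2}-r .
\]
Then $\zeta_r(\xi)\ge|\xi|$, $|D\zeta_r|\le\sqrt2$ and $D^2\zeta_r\le\frac{\sqrt2}{r}I$. Moreover, $\zeta_r=r$ and $|D\zeta_r|=1$ on $\partial B_r$. We claim that, with $C_1=2n\Lambda+1$,
\begin{equation}\label{back}
d(x,t)\le Lu(y,t')+\zeta_r(x-y)+C_1\frac{t'-t}{r}\qquad\text{for all }y\in\overline B_4,\ t'\in[t,-1].
\end{equation}
Indeed, fix $(x,t)$ and consider
\[
\varphi(y,t')=\frac1L\Big(d(x,t)-\zeta_r(x-y)-C_1\frac{t'-t}{r}\Big).
\]
We have $\varphi\le u$ for $t'=t$ by the definition of $d$, and $\varphi<0$ for $y\in\partial B_4$. Furthermore $\varphi\le1$, $|D\varphi|\le1$ and $P^-(D^2\varphi)-\varphi_{t'}\ge1/(Lr)>\eps$. Since $u\in\cS(\eps)$, the claim follows from \eqref{comparison}.

\medskip
\noindent\textbf{Step 4: The maximum point.}
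Suppose that \eqref{goal} fails, so that $u(x_1,t_1)\ge1$ at some $(x_1,t_1)\in A_1^-$. Let $(x_0,t_0)$ be a maximum point of
\[
\Theta(x,t)=G(u(x,t))-d(x,t)-|x-x_1|^2-(t_1-t)
\]
in $\overline B_2\times[-3,t_1]$. Let $y_0$ realize the minimum in $d(x_0,t_0)$, and set
\[
S=u(x_0,t_0),\qquad \ell=SG'(S),\qquad r_0=|x_0-y_0|.
\]
We have $\Theta(x_0,t_0)\ge\Theta(x_1,t_1)\ge G(1)-(L+1)\delta$. Together with \eqref{param}, \eqref{G1} and the bound on $d$, this gives
\begin{equation}\label{sizes}
S>\frac12,\quad |x_0-x_1|^2+t_1-t_0\le\frac1{16},\quad \ell\le\frac1{24},\quad r_0\le\frac1{48},\quad u(y_0,t_0)\le2\delta .
\end{equation}
In particular, $y_0\in B_2$ and $\overline Q_{4\ell}(x_0,t_0)\subset\overline B_2\times[-3,t_1]$. In this cylinder, maximality means that
\begin{equation}\label{max}
G(u(x,t))-G(S)\le d(x,t)-d(x_0,t_0)+|x-x_1|^2-|x_0-x_1|^2+t_0-t .
\end{equation}

Let $0<r\le\ell$ and $(x,t)\in\overline Q_{4r}(x_0,t_0)$. By \eqref{back} with both space variables equal to $y_0$ and $t'=t_0$,
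\[
d(x,t)\le|x-y_0|+d(y_0,t)\le 4r+r_0+Lu(y_0,t_0)+(1+16C_1)r\le d(x_0,t_0)+Cr .
\]
Thus \eqref{max} gives $G(u(x,t))-G(S)\le Cr$. By \eqref{G2} there is $C_2\ge1$ such that
\begin{equation}\label{flat}
u\le S\Big(1+C_2\frac r\ell\Big)\quad\text{in }\overline Q_{4r}(x_0,t_0),\qquad\text{for all }0<r\le\frac{\ell}{C_2}.
\end{equation}

Set $\nu=\min\{1,(4n\Lambda)^{-1/2}\}$ and $\mu=c_0|Q_\nu|$. Fix $\beta>0$ with $2C_2\beta<\min\{1,\omega(\mu)\}$. We claim that
\begin{equation}\label{thin}
\big|\{u\le S/2\}\cap Q_{2r}(x_0,t_0)\big|<\mu r^{n+2}\qquad\text{for all }0<r\le\beta\ell .
\end{equation}
Indeed, by \eqref{flat} and \eqref{eq2}, the function $w=2(1+C_2r/\ell-u/S)$ is non-negative in $Q_{4r}(x_0,t_0)$ and satisfies $P^-(D^2w)-w_t\le0$. Moreover, $w\ge1$ where $u\le S/2$, and $w(x_0,t_0)\le2C_2\beta<\omega(\mu)$. So \eqref{thin} follows from Lemma \ref{lem:KS}. The rest of the proof consists in contradicting \eqref{thin}.

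\medskip
\noindent\textbf{Step 5: The two points are not close.}
We show that
\begin{equation}\label{far}
r_0>\beta\ell .
\end{equation}
Put $r=\beta\ell$ and suppose that $r_0\le r$. Fix $t\in[t_0-\nu^2r^2,t_0]$, and let
\[
M_1=\max_{\overline B_r(x_0)}u(\cdot,t),\qquad M_2=S(1+C_2\beta).
\]
By \eqref{flat}, $M_1\le M_2$, and the function
\[
\varphi(x,t')=M_1+\frac{M_2-M_1}{r^2}\big(|x-x_0|^2+2n\Lambda(t'-t)\big)
\]
lies above $u$ on the parabolic boundary of $B_r(x_0)\times(t,t_0]$. It solves $P^+(D^2\varphi)-\varphi_{t'}=0$, while $u$ is a subsolution of this equation. The maximum principle gives $S\le\varphi(x_0,t_0)\le\frac12(M_1+M_2)$, that is, $M_1\ge S(1-C_2\beta)$.

Let $x\in\overline B_r(x_0)$ satisfy $u(x,t)=M_1$. By \eqref{G2} we have $G(M_1)-G(S)\ge-2C_2r$. Hence \eqref{max} gives $d(x,t)\ge d(x_0,t_0)-Cr$. For $y\in\overline B_r(y_0)$ we have $|x-y|\le3r$, and so
\[
Lu(y,t)\ge d(x,t)-3r\ge Lu(y_0,t_0)-C_3r .
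\]
We have shown that
\[
u\ge a:=u(y_0,t_0)-\frac{C_3r}{L}\qquad\text{in }\overline Q_{\nu r}(y_0,t_0).
\]
The constant $C_3$ does not depend on $L$, so we may fix $L=\max\{2,C_3/(\nu c_0)\}$. Then
\[
v(x,t)=\frac{u(y_0+\nu rx,\,t_0+\nu^2r^2t)-a}{\nu r}
\]
is non-negative in $\overline Q_1$ and $v(0,0)\le c_0$. By \eqref{sizes}, $0<a+\nu r\le2\delta+\ell<\frac14<\frac S2$. So by \eqref{class}, $v\in\cS(h)$ with $h=\nu rH(a+\nu r,1)\le H(1,1)\le1$. Lemma \ref{lem:measure} now gives
\[
\big|\{u\le S/2\}\cap Q_{\nu r}(y_0,t_0)\big|\ge c_0|Q_{\nu r}|=\mu r^{n+2}.
\]
Since $Q_{\nu r}(y_0,t_0)\subset Q_{2r}(x_0,t_0)$, this contradicts \eqref{thin}. Hence \eqref{far} holds.

\medskip
\noindent\textbf{Step 6: The absorption is weak at the scale $\ell$.}
We insert \eqref{back}, with $y=y_0$, $t'=t_0$ and $r=r_0$, into \eqref{max}. This gives $G(u)\le\chi$ in $Q_\ell(x_0,t_0)$, where
\[
\chi(x,t)=G(S)+\zeta_{r_0}(x-y_0)-r_0+|x-x_1|^2-|x_0-x_1|^2+\Big(\frac{C_1}{r_0}+1\Big)(t_0-t).
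\]
Equality holds at $(x_0,t_0)$. At this point, since $|x_0-x_1|\le\frac14$,
\[
\frac12\le|D\chi|\le\frac32,\qquad D^2\chi\le\frac{C}{r_0}I,\qquad -\chi_t\le\frac C{r_0}.
\]
The function $\varphi=G^{-1}(\chi)$ is smooth near $(x_0,t_0)$ and touches $u$ from above there. Let $p=1/G'(S)=S/\ell$. By \eqref{G1}, at $(x_0,t_0)$ we have $D\varphi=pD\chi$, $\varphi_t=p\chi_t$ and
\[
D^2\varphi=pD^2\chi-G''(S)p^3\,D\chi\otimes D\chi\le Cp\Big(\frac1{r_0}+\frac1\ell\Big)I .
\]
Therefore \eqref{eq2}, (H) and \eqref{far} yield
\[
H\Big(\theta S,\frac{\theta S}{2\ell}\Big)\le\frac{CS}{\beta\ell^2}.
\]
Using (H) once more, we find that for every $\kappa\in(0,1]$,
\begin{equation}\label{weak}
r^2H(s,s/r)\le\frac{C_4\kappa}{\beta}\,s\qquad\text{when }r=\kappa\ell\ \text{ and }\ s=\frac{\theta\kappa S}{2}.
\end{equation}

\medskip
\noindent\textbf{Step 7: Conclusion.}
Fix $\gamma\in(0,\beta]$ with $C_4\gamma/\beta\le c_1$, and set
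\[
r=\gamma\ell,\qquad s=\frac{\theta\gamma S}{2},\qquad \kappa_0=\frac{c_0c_1\theta\gamma}{2}.
\]
In addition to \eqref{param}, we require $N>8/(c_0\gamma\kappa_0)$ and $\delta\le\kappa_0/2$. Then $c_1c_0s=\kappa_0S\ge\delta$.

Suppose that $R(c_0s)>c_0r$. By \eqref{weak} with $\kappa=c_0\gamma$, we may apply \eqref{expand} to the level $c_0s$ and the radius $c_0r$. Together with \eqref{G3}, this gives
\[
c_0\gamma\ell\le R(\kappa_0S)-R(c_0s)\le R(\kappa_0S)-R(S)\le\frac{8\ell}{N\kappa_0},
\]
contrary to the choice of $N$. Hence $R(c_0s)\le c_0r<r$. By the definition of $R$, there is $y\in B_r(x_0)$ with $u(y,t_0)<c_0s$.

By \eqref{class} and \eqref{weak} with $\kappa=\gamma$, the function $u(y+rx,t_0+r^2t)/s$ belongs to $\cS(1)$. Lemma \ref{lem:measure} gives
\[
\big|\{u<s\}\cap Q_r(y,t_0)\big|\ge c_0|Q_r|\ge\mu r^{n+2}.
\]
Since $s\le S/2$, $r\le\beta\ell$ and $Q_r(y,t_0)\subset Q_{2r}(x_0,t_0)$, this contradicts \eqref{thin}. Thus \eqref{goal} holds, and the theorem follows with $K=\max\{10,1/\eps\}$.
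\end{proof}

For the remaining proofs, we call a pair $(s,r)$ \emph{admissible} if $r^2H(s,s/r)\le s$. If $(s,r)$ is admissible and $a\in(0,1]$, then by (H)
\begin{equation}\label{shrink}
(ar)^2H\Big(as,\frac{as}{ar}\Big)\le a\cdot as .
\end{equation}
Consequently
\begin{equation}\label{rhoreg}
\rho_\kappa(as)\ge\rho_{a\kappa}(as)\ge a\rho_\kappa(s).
\end{equation}
Since $H$ is continuous, $\rho_\kappa$ is upper semicontinuous, and the supremum in \eqref{def:rho} is attained when it is positive.

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We begin with (i). Let $M=u(x_1,t_1)$. We may assume that $u(x_2,t_2)<M$. Fix $m\in(u(x_2,t_2),M)$ and define
\[
s_j=K^jm,\qquad r_j=\frac{\rho_\kappa(s_{j+2})}{K}\le\frac{\kappa}{10}.
\]
If $r_j>0$, then \eqref{shrink} with $a=1/K$ shows that $s=s_{j+1}$ and $r=r_j$ satisfy \eqref{intrinsic}. So for every point $z$ on the segment, Theorem \ref{thm1} gives
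\begin{equation}\label{step}
u(z)\le s_j\qquad\Longrightarrow\qquad u\le s_{j+1}\ \text{ in }A^-_{r_j}(z).
\end{equation}
This is trivially true also when $r_j=0$, with $A_0^-(z)=\{z\}$.

Let $J$ be the largest integer with $s_J<M$. We claim that $\sum_{j<J}r_j^2<T/2$. Otherwise, since $r_j^2\le T/100$, there are $I\le J$ and $\vartheta\in[1,2]$ with $\vartheta\sum_{j<I}r_j^2=T$. Let $z_0=(x_2,t_2)$, and let $z_{j+1}$ be the point of the segment which precedes $z_j$ by the time $\vartheta r_j^2$. Their distance in space is at most $2r_j^2/\kappa\le r_j$, so $z_{j+1}\in A_{r_j}^-(z_j)$. Since $z_I=(x_1,t_1)$, iterating \eqref{step} gives $M\le s_I<M$. This proves the claim.

By \eqref{rhoreg}, for $j\ge2$ and $s\in[s_j,s_{j+1}]$ we have $\rho_\kappa(s)\le K\rho_\kappa(s_j)=K^2r_{j-2}$. On $[s_0,s_2]$ we use $\rho_\kappa^2\le\kappa^2\le T$. Therefore
\[
\int_m^M\rho_\kappa(s)^2\frac{ds}{s}\le\Big(2T+K^4\sum_{j<J}r_j^2\Big)\log K\le CT .
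\]
Letting $m\to u(x_2,t_2)$ gives \eqref{global}.

In case (ii) we define $s_j$, $r_j$ and $J$ in the same way. Now \eqref{step} allows us to move the distance $r_j$ in space at the $j$th step. Hence $\sum_{j<J}r_j<|x_2-x_1|$, and
\[
\int_m^M\rho_\kappa(s)\frac{ds}{s}\le\Big(2\kappa+K^2\sum_{j<J}r_j\Big)\log K .
\]
This gives \eqref{globalell}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
For $(x_1,t_1)\in Q_1(0,-3)$ and $(x_2,t_2)\in Q_1$ we have $|x_2-x_1|<2<T<4$. So Theorem \ref{thm2} applies with $\kappa=1$ and gives $\int_m^M\rho(s)^a\frac{ds}{s}\le C$ for $a=2$. In the time-independent case this holds also for $a=1$. If $H=f(s)$, then $\rho(s)^2=\min\{1,s/f(s)\}$, and the two estimates follow.

Let $H=\phi(p)$ and $\sigma(p)=p/(\phi(p)+p)\le1$. If $0<s\le p\sigma(p)$, then the pair $(s,s/p)$ is admissible, and thus $p\ge s/\rho(s)$. Assume first that $m>0$. By Fubini's theorem,
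\begin{equation}\label{fubini}
\begin{split}
\int_m^M\sigma(p)^a\frac{dp}{p}
&=a\int_m^M\int_0^{p\sigma(p)}\Big(\frac sp\Big)^a\frac{ds}{s}\frac{dp}{p}\\
&\le\int_0^M\min\Big\{\frac sm,\rho(s)\Big\}^a\frac{ds}{s}\le1+\int_m^M\rho(s)^a\frac{ds}{s}.
\end{split}
\end{equation}
The case $m=0$ follows by taking the limit. This proves the remaining two estimates.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
By \eqref{rhoreg}, the divergence of $\int_0^1\rho(s)^a\frac{ds}s$ implies that of $\int_0^1\rho_\kappa(s)^a\frac{ds}s$ for every $\kappa\in(0,1]$. Hence the sufficiency in both (i) and (ii) follows from Theorem \ref{thm2} with small $\kappa$.

We next prove the necessity in (i). If $H=f(s)$, then $\rho(s)^2/s$ is comparable to $1/(f(s)+s)$. Suppose that this function is integrable at zero. Then
\[
\frac{s}{2(f(s)+s)}\le\int_{s/2}^s\frac{d\sigma}{f(\sigma)+\sigma}\to0\qquad\text{as }s\to0 .
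\]
So $f(s)\ge s$ near zero, and $\int_0^1ds/f(s)<\infty$. The solution of $u'=-f(u)$ with $u(0)=1$ therefore reaches zero in finite time.

Now let $H=\phi(p)$, with $\eta(p)=\phi(p)/p\ge1$ nonincreasing on $(0,1]$. If $\int_0^1s\,\phi(s)^{-2}ds=\infty$, then $\int_0^1\rho(s)^2\frac{ds}{s}=\infty$ by \eqref{fubini}. It thus suffices to construct a counterexample when
\[
T:=2\int_0^1\frac{p\,dp}{\phi(p)^2}<\infty .
\]
Let $X(p)=-\int_p^1dq/\phi(q)$. Let $\psi'$ be the inverse function of $X$ on $(X(0+),0]$, extended by zero to the left if $X(0+)>-\infty$. Then $\psi''=\phi(\psi')\ge\psi'$, so we may normalize $\psi(-\infty)=0$, and then $0\le\psi\le\psi'$. Let $\pi(t)$ solve
\[
\pi'=-\frac{\phi(\pi)^2}{2\pi},\qquad\pi(0)=1 .
\]
It is positive on $[0,T)$ and tends to zero as $t\to T$. Write $x^1$ for the first coordinate of $x$. In the half-space $\{x^1<0\}$ define
\[
u(x,t)=\psi\big(x^1+X(\pi(t))\big)\quad\text{for }0\le t<T,\qquad u(x,t)=0\quad\text{for }t\ge T .
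\]
For $t<T$ we have $u\le|Du|\le\pi(t)$, $D^2u\ge0$ and $\Delta u=\phi(|Du|)$. Since $\eta$ is nonincreasing,
\[
0\le-u_t=\tfrac12\eta(\pi(t))|Du|\le\tfrac12\phi(|Du|).
\]
Thus $u,Du,D^2u$ and $u_t$ tend to zero uniformly as $t\to T$, and
\[
\tfrac12\Delta u-u_t\le\phi(|Du|)\le\Delta u-u_t .
\]
So $u$ is a solution with $\lambda=\frac12$ and $\Lambda=\theta=1$. It vanishes for $t\ge T$, but not identically for $t<T$. If the Osgood condition holds, then $u>0$ for $t<T$. Setting $u=\psi(x^1)$ for $t<0$ extends $u$ to a solution for all times.

It remains to prove the necessity in (ii). Suppose that $\int_0^1\rho(s)\frac{ds}s<\infty$, and fix $p_0\in(0,1]$ with $\int_0^{p_0}\rho(s)\frac{ds}s<\frac14$. Let $p_j=2^{-j}p_0$. By Peano's theorem there is a function $\psi_k$ with
\[
\psi_k''=H(\psi_k,\psi_k'),\qquad\psi_k(0)=0,\qquad\psi_k'(0)=p_k .
\]
We continue it up to the first point $\xi_k\le1$ at which $\psi_k'=p_0$, and set $\xi_k=1$ if there is no such point.

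For $1\le j\le k$, let $2r_j$ be the length of the subinterval of $[0,\xi_k]$ on which $p_j\le\psi_k'<2p_j$. On its second half we have $\psi_k\ge p_jr_j$ and $\psi_k'\ge p_j$. If $r_j>0$, integrating the equation gives $r_jH(p_jr_j,p_j)\le p_j$. Thus $(p_jr_j,r_j)$ is admissible. By \eqref{shrink}, $s/p_j\le\rho(s)$ for all $0<s\le p_jr_j$. Summing a geometric series, we obtain
\[
\xi_k=2\sum_j\int_0^{p_jr_j}\frac{s}{p_j}\,\frac{ds}{s}\le4\int_0^{p_0}\rho(s)\frac{ds}{s}<1 .
\]
Hence $\psi_k'(\xi_k)=p_0$. Since $0\le\psi_k''\le H(1,1)$, a subsequence converges to a solution $\psi$ of the same equation on an interval $[0,\xi_*)$ with $\xi_*>0$. It satisfies $\psi(0)=\psi'(0)=0$ and $\psi'(\xi_*-)=p_0$. As $H(0,0)=0$, its extension by zero to the negative axis is a convex $C^2$ solution. Then $u(x)=\psi(x^1)$ violates the strong minimum principle.
\end{proof}

The last proof repeats the chain argument of Theorem \ref{thm2}, with the inequality of \cite{A} in place of Theorem \ref{thm1}.

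\begin{proof}[\textbf{Proof of Corollary \ref{cor2}}]
We recall the main result of \cite{A}, in the form quoted in \cite{AJ}. There are $c_n\in(0,1]$ and $K_0=K_0(n,\lambda,\Lambda,\phi)>1$ such that the following holds with $\vartheta=1-c_n^2/2$. If $v>0$ satisfies the two inequalities of the corollary in $(-2,2)^n\times(-4,0]$ and $v(0,0)=s$, then
\[
v(x,-\vartheta r^2)\le K_0s\qquad\text{for }|x|\le\frac{c_nr}{2}\ \text{ and }\ r\le\frac{s}{K_0(\phi(s)+s)} .
\]
We may add constants to $v$. Hence, if $v\ge0$ and $v(0,0)<s$, the same conclusion holds with strict inequality.

Fix $z_1\in Q_1(0,-3)$ and $z_2\in Q_1$ with $u(z_2)<u(z_1)$, and let $s_0\in(u(z_2),u(z_1))$. Define
\[
s_j=K_0^js_0,\qquad r_j=\min\Big\{\frac1{2K_0},\frac{c_n}2\Big\}\frac{s_j}{\phi(s_j)},
\]
and let $J$ be the largest integer with $s_J<u(z_1)$. The segment from $z_1$ to $z_2$ has speed at most one and duration less than $4$. So if $u<s_j$ at one of its points, then $u<s_{j+1}$ at the point which precedes it by the time $\vartheta r^2$, for any $r\le r_j$.

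If $\vartheta\sum_{j<J}r_j^2\ge4$, we could reach $z_1$ from $z_2$ in $J$ such steps and obtain $u(z_1)<s_J$. Hence $\sum_{j<J}r_j^2<8$. Since $\phi$ is increasing,
\[
\int_{s_0}^{u(z_1)}\frac{s\,ds}{\phi(s)^2}\le K_0^2\sum_{j=0}^{J}\frac{s_j^2}{\phi(s_j)^2}\le C .
\]
We conclude by letting $s_0\to u(z_2)$ and taking the supremum over $z_1$ and $z_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} B. Andrews, D. Hauer and J. Slegers, \emph{A multi-point maximum principle to prove the global Harnack inequality for the doubly nonlinear heat equation}, arXiv:2610.21732.

\bibitem{A} V. Arya, \emph{An intrinsic Harnack inequality for some non-homogeneous parabolic equations in non-divergence form}, arXiv:2105.07616.

\bibitem{AJ} V. Arya and V. Julin, \emph{H\"older continuity and Harnack estimate for non-homogeneous parabolic equations}, arXiv preprint, 2024.

\bibitem{G} A. Goffi, \emph{Interior H\"older and Calder\'on--Zygmund estimates for fully nonlinear equations with natural gradient growth}, arXiv:2312.03522.

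\bibitem{GM} C. E. Guti\'errez and A. Mohammed, \emph{Generalized and classical Harnack inequalities for semilinear equations on Carnot groups}, arXiv:2611.09590.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, in: An introduction to the K\"ahler--Ricci flow, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{J1} V. Julin, \emph{Generalized Harnack inequality for nonhomogeneous elliptic equations}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 673--702.

\bibitem{J2} V. Julin, \emph{Generalized Harnack inequality for semilinear elliptic equations}, J. Math. Pures Appl. \textbf{106} (2016), 877--904.

\bibitem{KST} S. Koike, A. \'Swi\k{e}ch and S. Tateyama, \emph{Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications}, arXiv:1811.07510.

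\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem{MPV} A. Mohammed, G. Porru and A. Vitolo, \emph{Harnack inequality for nonlinear elliptic equations with strong absorption}, J. Differential Equations \textbf{263} (2017), 6821--6843.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{SS} B. Sirakov and A. Sobral, \emph{Keller--Osserman and Harnack type results for nonlinear elliptic PDE with unbounded ingredients}, arXiv:2510.23834.

\bibitem{V} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

\bibitem{W} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. \textbf{45} (1992), 27--76.

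\bibitem{Wy} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. \textbf{62} (2013), 671--697.

\end{thebibliography}

\end{document}
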